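# Separating the Tukey spectrum from pcf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilton proved it consistent that $\operatorname{spec}(A)=\operatorname{pcf}(A)$ for every set $A$ of regular cardinals. He asked whether ZFC proves this, or at least that $\operatorname{spec}(A)\subseteq\operatorname{pcf}(A)\cup\lim(\operatorname{pcf}(A))$. We show that the failure of each statement is equiconsistent with an inaccessible cardinal. In fact $\operatorname{spec}(A)$ can extend arbitrarily far above $\max\operatorname{pcf}(A)$. From a strong cardinal we obtain a counterexample at the least fixed point of the aleph function, the first place where one can occur. We also prove Gilton's positive theorem from two weaker hypotheses, neither of which can be omitted.

## 1. Introduction

Let $A$ be a set of infinite regular cardinals, and order $\prod A$ pointwise. We use the following notation.

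- $\operatorname{pcf}(A)$ is the set of cofinalities of the ultraproducts $\prod A/D$.
- A regular cardinal $\lambda$ belongs to the *Tukey spectrum* $\operatorname{spec}(A)$ if there is a sequence $\langle f_\alpha:\alpha<\lambda\rangle$ in $\prod A$ with no bounded subsequence of length $\lambda$.
- It belongs to the *strong part* $\operatorname{spec}^*(A)$ if the sequence can be chosen so that each such subsequence is unbounded at cofinally many coordinates $a\in A$.
- $\lim(A)=\{\nu>0:\sup(A\cap\nu)=\nu\}$, and $\mathrm{Reg}$ is the class of infinite regular cardinals.

### Previous results

Always $\operatorname{pcf}(A)\subseteq\operatorname{spec}(A)$. The best previous results I know of in the other direction are these. (Numbering in [G] refers to the arXiv version.)

1. (Gartside–Mamatelashvili [GM], as corrected in [G, Theorem 3.2].) If $A$ is *progressive*, meaning $|A|<\min A$, then $\operatorname{spec}(A)\subseteq\operatorname{pcf}(A)\cup\lim(\operatorname{pcf}(A))$.
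2. (Gilton [G, Theorem 3.5].) Suppose $2^\nu=\nu^+$ for every limit cardinal $\nu$ and there are no Mahlo cardinals. Then $\operatorname{spec}(A)\subseteq\operatorname{pcf}(A)\cup\lim(A)$ for every $A$. If also there are no weakly inaccessible cardinals, then $\operatorname{spec}(A)=\operatorname{pcf}(A)$.
3. (Gilton [G, Proposition 4.1 and Theorem 4.2].) If $A$ is stationary in a Mahlo cardinal $\kappa$, then $\kappa\in\operatorname{spec}(A)$. If $A$ is unbounded and nonstationary in a weakly compact $\kappa$, then $\kappa\notin\operatorname{spec}(A)$.

Gilton asked [G, Questions 6.1, 6.3, 6.4, 6.5] whether ZFC proves the following statements for all $A$. The first is the main question of his paper.

- **(Q1)** $\operatorname{spec}(A)=\operatorname{pcf}(A)$.
- **(Q2)** $\operatorname{spec}^*(A)\subseteq\operatorname{pcf}(A)$.
- **(Q3)** $\operatorname{spec}(A)\setminus\sup A\subseteq\operatorname{spec}^*(A)$ when $A$ has no maximum.
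- **(Q4)** $\operatorname{spec}(A)\subseteq\operatorname{pcf}(A)\cup\lim(\operatorname{pcf}(A))$.

Benhamou [B] and Benhamou–Jakob [BJ] have since studied limit points of the Tukey spectra of general directed sets. For non-progressive sets, Tsukuura [T] showed that $\operatorname{pcf}(A)$ can fail to have a maximum, and Eisworth [E] related a weaker notion of cofinality of the product to covering numbers. I know of no earlier example of a successor cardinal in $\operatorname{spec}(A)\setminus\operatorname{pcf}(A)$, and no earlier counterexample to (Q4).

### New results

**Theorem A.** *Assume GCH. Let $\kappa$ be inaccessible and let $A$ be the set of infinite successor cardinals below $\kappa$. Let $\kappa<\theta\le\lambda$ be cardinals with $\theta$ regular and $\operatorname{cf}\lambda>\kappa$. There is a ${<}\kappa$-closed, $\kappa^+$-c.c. forcing extension in which*

1. *$\operatorname{pcf}(A)\setminus\kappa=\{\theta\}$;*
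2. *every regular cardinal in $(\kappa,\lambda]$ belongs to $\operatorname{spec}^*(A)$, and $\operatorname{cf}(\prod A)=2^\kappa=\lambda$.*

*If the ground model is $L$, $\kappa$ is the least inaccessible and $\theta=\kappa^+$, then in the extension*
$$\operatorname{pcf}(A)=A\cup\{\kappa^+\},\qquad \operatorname{spec}(A)=\mathrm{Reg}\cap[\aleph_1,\lambda].$$

**Theorem B.** *If ZFC + GCH + "there is a strong cardinal" is consistent, then so is ZFC together with the following. There are no weakly inaccessible cardinals, GCH holds below the least $\mu$ with $\mu=\aleph_\mu$, and*
$$\mu^{++}\in\operatorname{spec}(A)\setminus\operatorname{pcf}(A),$$
*where $A=\bigcup_{n<\omega}\mathrm{Reg}\cap(\sigma_n,\aleph_{\sigma_n})\subseteq\mu$, with $\sigma_0=\aleph_3$ and $\sigma_{n+1}=\aleph_{\sigma_n+4}$.*

No counterexample to (Q1) is bounded below this $\mu$ (Proposition 5.6).

For the positive theorem, consider two hypotheses.

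- **(S)** For each singular $\nu$ there is a family of at most $\nu^+$ subsets of $\nu$, each of size less than $\nu$, such that every subset of $\nu$ of size $\operatorname{cf}\nu$ is contained in one of them.
- **(I)** For each weakly inaccessible $\kappa$, $\operatorname{cf}(\prod(\mathrm{Reg}\cap\kappa))\le\kappa^+$.

Both follow from Gilton's cardinal arithmetic assumption. By Jensen's covering theorem, (S) also holds whenever $0^\#$ does not exist: use the constructible subsets of $\nu$ of size less than $\nu$. Put
$$A^\dagger=A\cup\{\nu^+:\nu\in\lim(A)\}.$$

**Theorem C.** *Assume (S) and (I). Then for every $A$,*
$$A^\dagger\subseteq\operatorname{pcf}(A)\subseteq\operatorname{spec}(A)\subseteq A^\dagger\cup\lim(A).$$

This removes the Mahlo hypothesis from Gilton's theorem and weakens its arithmetic hypothesis. Theorem A over $L$ shows that (I) cannot be omitted. Theorem B shows that (S) cannot be omitted.

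**Corollary D.** *For each of (Q1)–(Q4), the existence of a counterexample is equiconsistent with the existence of an inaccessible cardinal.*

### Conventions

We use three elementary facts (see [G]):

- $\operatorname{spec}$ and $\operatorname{pcf}$ commute with finite unions.
- Both equal $A$ when $A$ is finite.
- Every member of $\operatorname{spec}(A)$ is at least $\min A$ and at most $\operatorname{cf}(\prod A)$.

Stronger forcing conditions are smaller. For standard facts about forcing, Easton's lemma, extenders and iterated ultrapowers, see [J] and [C].

## 2. Proof of Theorem C

Let $d(\nu)=\operatorname{cf}(\prod(\mathrm{Reg}\cap\nu))$. We first show by induction that $d(\nu)\le\nu^+$ for all infinite cardinals $\nu$. The case $\nu=\omega$ is trivial. Successors are handled by $d(\nu^+)\le d(\nu)\cdot\nu$, and weakly inaccessible cardinals by (I).

Let $\nu$ be singular, and let $\langle\nu_i:i<\operatorname{cf}\nu\rangle$ be a cofinal sequence of infinite cardinals below $\nu$. Choose cofinal families $H_i\subseteq\prod(\mathrm{Reg}\cap\nu_i)$ of size at most $\nu_i^+$, and extend their members by zeros to $\mathrm{Reg}\cap\nu$. The union $H$ of these families has size at most $\nu$. By (S) there is a family $\mathcal Z\subseteq[H]^{<\nu}$ of size at most $\nu^+$ such that every subset of $H$ of size at most $\operatorname{cf}\nu$ is contained in a member of $\mathcal Z$.

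For $Z\in\mathcal Z$, put $g_Z(a)=\sup_{h\in Z}h(a)$ if $a>|Z|$, and $g_Z(a)=0$ otherwise. Given $f\in\prod(\mathrm{Reg}\cap\nu)$, choose $h_i\in H_i$ bounding $f$ below $\nu_i$, and choose $Z\in\mathcal Z$ containing every $h_i$. If $\nu_i>|Z|$, then $f\le\max(g_Z,h_i)$. Hence $d(\nu)\le\nu^+$.

*The first inclusion.* Principal ultrafilters give $A\subseteq\operatorname{pcf}(A)$. Let $\nu\in\lim(A)$. The set $B=\{b\in A\cap\nu:\sup(A\cap b)<b\}$ is cofinal in $\nu$. Given $f_\xi\in\prod A$ for $\xi<\nu$, the function
$$g(b)=\sup\{f_\xi(b)+1:\xi<\sup(A\cap b)\}$$
belongs to $\prod B$ and exceeds each $f_\xi$ on a tail of $B$. So if an ultrafilter $D$ contains all tails of $B$, then
$$\nu<\operatorname{cf}(\textstyle\prod A/D)\le d(\nu)\le\nu^+.\tag{1}$$

*The last inclusion.* Let $\lambda\in\operatorname{spec}(A)\setminus(A\cup\lim(A))$. Then $\lambda\in\operatorname{spec}(A\cap\lambda)$, so $A\cap\lambda$ is infinite. Let $\nu<\lambda$ be its largest limit point. Since $A\cap[\nu,\lambda)$ is finite, $\lambda\in\operatorname{spec}(A\cap\nu)$. Thus $\nu<\lambda\le d(\nu)\le\nu^+$, and $\lambda\in A^\dagger$. ∎

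## 3. The forcing for Theorem A

Assume the hypotheses of Theorem A. Put $a_\varepsilon=\aleph_{\varepsilon+1}$ and identify $\prod A$ with $\Pi=\prod_{\varepsilon<\kappa}a_\varepsilon$.

We first add generic functions $f_\zeta\in\Pi$ for $\zeta<\lambda$. Put $T_\zeta=\{\varepsilon:f_\zeta(\varepsilon)\ne0\}$. At each later stage a Hechler-type forcing adds a dominating function on each $T_\zeta$. It also adds one function which, for every $\zeta$, dominates the $\zeta$-th old function off $T_\zeta$. Modulo any uniform ultrafilter, one of these two kinds of function is dominating. The main point is that the $f_\zeta$ nevertheless stay unbounded.

### 3.1. The iteration

Let $Q$ be the set of triples $x=(\delta^x,u^x,s^x)$ such that

- the *height* $\delta^x$ is an ordinal below $\kappa$;
- the *support* $u^x\subseteq\lambda$ has size at most $\aleph_{\delta^x}$, and is empty if $\delta^x=0$;
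- $s^x=\langle s^x_\zeta:\zeta\in u^x\cup\{*\}\rangle$, where each $s^x_\zeta\in\prod_{\varepsilon<\delta^x}a_\varepsilon$.

Write $y\le_0x$ if either $y=x$, or $\delta^y>\delta^x$, $u^y\supseteq u^x$ and $s^y_\zeta\supseteq s^x_\zeta$ for all $\zeta\in u^x\cup\{*\}$.

We define an iteration $\langle P_i,\dot Q_k:i\le\theta,\ k<\theta\rangle$ whose conditions have domains of size less than $\kappa$. Let $Q_0=(Q,\le_0)$, and let $f_\zeta$ be the union of the functions $s^x_\zeta$ for $x$ in its generic filter.

For $0<i<\theta$, fix a $P_i$-name for an enumeration $\langle h_{i,\zeta}:\zeta<\lambda\rangle$ of $\Pi\cap V^{P_i}$. We check after Lemma 3.3 that one exists. In $V^{P_i}$ let $Q_i=(Q,\le_i)$. Here $y\le_ix$ means that $y\le_0x$ and that, for all $\varepsilon\in[\delta^x,\delta^y)$ and all $\zeta,\xi\in u^x$,
$$\varepsilon\notin T_\zeta\ \Longrightarrow\ h_{i,\zeta}(\varepsilon)<s^y_*(\varepsilon),\tag{2}$$
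$$\varepsilon\in T_\zeta\ \Longrightarrow\ h_{i,\xi}(\varepsilon)<s^y_\zeta(\varepsilon).\tag{3}$$
This relation is transitive, because supports grow and functions are end-extended. For $v\subseteq\lambda$ put
$$H_{i,v}(\varepsilon)=\sup\{h_{i,\xi}(\varepsilon)+1:\xi\in v\}.$$
This ordinal is below $a_\varepsilon$ whenever $|v|\le\aleph_\varepsilon$.

**Lemma 3.1.** *Each $Q_i$ is ${<}\kappa$-closed. If $\delta^x<\delta<\kappa$ and $u^x\subseteq u\subseteq\lambda$ with $|u|\le\aleph_\delta$, then $x$ has a $\le_i$-extension with height $\delta$ and support $u$.*

*Proof.* Take a strictly decreasing sequence of limit length $\gamma<\kappa$ and form its componentwise union. The resulting height $\delta$ is at least $\gamma$, so the support has size at most $|\gamma|\cdot\aleph_\delta=\aleph_\delta$. Each required instance of (2) and (3) already holds in some term of the sequence. So the union is a lower bound.

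The second assertion is clear for $i=0$. For $i>0$, give every function the value $H_{i,u^x}(\varepsilon)$ at each $\varepsilon\in[\delta^x,\delta)$, and fill the remaining new entries with zeros. ∎

Inductively, each $P_i$ is ${<}\kappa$-closed, and the set $Q$ is the same in all the models $V^{P_i}$.

Call $p\in P_i$ *flat* if $0\in\operatorname{dom}p$ and the $p(k)$, for $k\in\operatorname{dom}p$, are check names for members of $Q$ with a common height and a common support.

**Lemma 3.2.** *For $0<i\le\theta$, the flat conditions are dense in $P_i$.*

*Proof.* Start with $p_0$, where $0\in\operatorname{dom}p_0$. Given $p_n$, use closure to find $p'_n\le p_n$ which decides each $p_n(k)$, for $k\in\operatorname{dom}p_n$, to be some $x_{n,k}\in Q$. Since $p_n(k)$ is a $P_k$-name, $p_n'{\restriction}k$ already forces this.

Let $\delta_n$ be the supremum of the heights of the $x_{n,k}$, and let $u_n$ be the union of their supports. Applying Lemma 3.1 in each coordinate, choose $p_{n+1}\le p'_n$ so that, for every $k\in\operatorname{dom}p_{n+1}$, the condition $p_{n+1}{\restriction}k$ forces $p_{n+1}(k)$ to have height above $\delta_n$ and support containing $u_n$.

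For $k\in\bigcup_n\operatorname{dom}p_n$, let $q(k)$ be the check name for the union of the $x_{n,k}$. All these unions have height $\sup_n\delta_n$ and support $\bigcup_nu_n$. By induction on $k$ and the proof of Lemma 3.1, $q{\restriction}k\le p_n{\restriction}k$ for all $n$. So $q$ is a flat extension of $p_0$. ∎

### 3.2. Amalgamation

Call an indexed family of flat conditions $p_\gamma$ *aligned* if

- they have the same height $\delta$;
- their supports $u_\gamma$ form a $\Delta$-system with root $w$;
- whenever $k\in\operatorname{dom}p_\gamma\cap\operatorname{dom}p_{\gamma'}$ and $\zeta\in w\cup\{*\}$, the $\zeta$-th functions of $p_\gamma(k)$ and $p_{\gamma'}(k)$ agree.

Every family of $\kappa^+$ flat conditions has an aligned subfamily of size $\kappa^+$. To see this, fix the height and apply the $\Delta$-system lemma to the supports and to the domains. There are then fewer than $\kappa$ possibilities for the functions indexed by the roots.

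**Lemma 3.3.** *Let $\langle p_\gamma:\gamma<\nu\rangle$ be aligned, with $\delta,u_\gamma,w$ as above. Suppose $\delta\le\beta<\kappa$ and $2\le\nu\le a_\beta$. Then the $p_\gamma$ have a common extension which forces*
$$f_\zeta(\beta)=1+\gamma\quad\text{for all }\gamma<\nu\text{ and }\zeta\in u_\gamma\setminus w.$$

*Proof.* We define $q$ with domain $\bigcup_\gamma\operatorname{dom}p_\gamma$. Each $q(k)$ has height $\beta+1$ and support $\bigcup\{u_\gamma:k\in\operatorname{dom}p_\gamma\}$. This support has size at most $\aleph_{\beta+1}$, as required.

Below $\delta$, the functions of $q(k)$ are copied from the $p_\gamma(k)$. Alignment makes this unambiguous. For $\varepsilon\in[\delta,\beta]$, define the value $s_\zeta(\varepsilon)$ in $q(k)$ by this table.

| | $\zeta\in w\cup\{*\}$ | $\zeta\in u_\gamma\setminus w$ |
|---|---|---|
| $k=0$ | $0$ | $1$ if $\varepsilon<\beta$, and $1+\gamma$ if $\varepsilon=\beta$ |
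| $k>0$ | $H_{k,w}(\varepsilon)$ | $H_{k,u_\gamma}(\varepsilon)$ |

All values are below $a_\varepsilon$, since $\gamma<a_\beta$ and $|u_\gamma|\le\aleph_\delta$. So $q(k)$ is a $P_k$-name for a member of $Q$.

Clearly $q(0)\le_0p_\gamma(0)$ for each $\gamma$. Let $0<k\in\operatorname{dom}p_\gamma$, let $\varepsilon\in[\delta,\beta]$, and let $\zeta,\xi\in u_\gamma$.

- If $\zeta\in w$, then $q(0)$ forces $\varepsilon\notin T_\zeta$. So (3) is vacuous, and (2) holds because $h_{k,\zeta}(\varepsilon)<H_{k,w}(\varepsilon)$.
- If $\zeta\notin w$, then $q(0)$ forces $\varepsilon\in T_\zeta$. So (2) is vacuous, and (3) holds because $h_{k,\xi}(\varepsilon)<H_{k,u_\gamma}(\varepsilon)$.

Thus $q{\restriction}k$ forces $q(k)\le_kp_\gamma(k)$. Hence $q\le p_\gamma$ for every $\gamma$. ∎

Taking $\nu=2$ shows that each $P_i$ is $\kappa^+$-c.c. It has at most $\lambda^{<\kappa}=\lambda$ flat conditions, and $\lambda^\kappa=\lambda$. So it forces $2^\kappa\le\lambda$. These arguments about $P_i$ use only the enumerations chosen before stage $i$. The enumeration needed at stage $i$ therefore exists.

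Let $G$ be $P_\theta$-generic, and write $G_i$ for its restriction to $P_i$. All cofinalities are preserved, and $\kappa$ remains inaccessible.

### 3.3. Proof of Theorem A(1)

For $0<i<\theta$, let $g_i$ and $d_{i,\zeta}$ be the unions of the functions $s_*$ and $s_\zeta$ appearing in the generic filter for $Q_i$. By Lemma 3.1 they belong to $\Pi$, and any two indices $\zeta,\xi$ lie in the support of some condition of that filter. So, for all sufficiently large $\varepsilon$,
$$\varepsilon\notin T_\zeta\Rightarrow h_{i,\zeta}(\varepsilon)<g_i(\varepsilon),\qquad \varepsilon\in T_\zeta\Rightarrow h_{i,\xi}(\varepsilon)<d_{i,\zeta}(\varepsilon).$$
Since $\theta>\kappa$ is regular, the chain condition puts every member of $\Pi\cap V[G]$ in some $V[G_i]$ with $i<\theta$.

Let $D\in V[G]$ be an ultrafilter on $\kappa$ containing all tails. If some $T_\zeta\in D$, then $d_{i,\zeta}$ is strictly above every member of $\Pi\cap V[G_i]$ modulo $D$, for every $0<i<\theta$. If no $T_\zeta$ belongs to $D$, the same is true of $g_i$. In either case $\Pi/D$ has a strictly increasing cofinal sequence of length $\theta$.

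Every other ultrafilter concentrates on a bounded set. Its ultraproduct has size less than $\kappa$. ∎

### 3.4. Proof of Theorem A(2)

We show that no $\kappa^+$ of the $f_\zeta$ have a common bound on a tail of $\kappa$.

Suppose $p$ forces that $\dot g\in\Pi$ bounds $\kappa^+$ of them on $[\varepsilon_0,\kappa)$. Then for $\kappa^+$ many $\zeta$ there is a flat $p_\zeta\le p$ which has $\zeta$ in its support and forces $f_\zeta\le\dot g$ on $[\varepsilon_0,\kappa)$. Pass to an aligned subfamily of size $\kappa^+$, with height $\delta$ and root $w$. Discard the indices $\zeta\in w$.

Let $\beta=\max(\delta,\varepsilon_0)$, and choose distinct remaining indices $\zeta_\gamma$ for $\gamma<a_\beta$. Lemma 3.3 gives a condition below $p$ forcing
$$\dot g(\beta)\ge f_{\zeta_\gamma}(\beta)=1+\gamma\quad\text{for all }\gamma<a_\beta.$$
This contradicts $\dot g(\beta)<a_\beta$.

It follows that $\langle f_\zeta:\zeta<\rho\rangle$ witnesses $\rho\in\operatorname{spec}^*(A)$ for every regular $\rho\in(\kappa,\lambda]$. Also, each member of $\Pi$ bounds at most $\kappa$ of the $f_\zeta$. Hence $\lambda\le\operatorname{cf}(\Pi)\le2^\kappa\le\lambda$. ∎

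## 4. Regular limit points and consistency strength

It remains to place $\kappa$ itself in the spectrum in the last assertion of Theorem A. Lemma 4.1 and Proposition 4.2 concern regular limit points, which are also the subject of [BJ]. I have seen only part of that paper and claim no priority for these two auxiliary statements.

**Lemma 4.1.** *Suppose $\kappa$ is inaccessible and there is a $\kappa$-Suslin tree. Then $\kappa\in\operatorname{spec}^*(B)$ for every unbounded $B\subseteq\mathrm{Reg}\cap\kappa$.*

*Proof.* Prune the tree $T$ so that each node has extensions on all higher levels. Each node then has incomparable extensions, since there is no cofinal branch.

Fix $b\in B$. Choose increasing levels $\langle\gamma_i:i\le b\rangle$, with $\gamma_0=b$, so that each node on level $\gamma_i$ has two extensions on level $\gamma_{i+1}$. Put $\ell(b)=\gamma_b$. Each node on level $b$ has at least $b$ extensions on level $\ell(b)$: fix one extension, and branch away from it between $\gamma_i$ and $\gamma_{i+1}$ for each $i<b$. So there is a map $c_b:T_{\ell(b)}\to b$ which takes all values above each node of level $b$.

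For $t\in T$, put $f_t(b)=c_b(t{\restriction}\ell(b))$ if $t$ has height at least $\ell(b)$, and $f_t(b)=0$ otherwise.

Let $Z\subseteq T$ have size $\kappa$. There is a node $s$ such that every extension of $s$ has an extension in $Z$. Otherwise some maximal antichain consists of nodes with no extension in $Z$. That antichain is bounded in height, so any sufficiently high member of $Z$ gives a contradiction. For every $b\in B$ above the height of $s$, we now have $\{f_t(b):t\in Z\}=b$. ∎

*End of the proof of Theorem A.* In $L$, every regular uncountable cardinal that is not weakly compact carries a Suslin tree (Jensen [Je]). This applies to the least inaccessible $\kappa$. By Easton's lemma, a pruned $\kappa$-Suslin tree remains $\kappa$-c.c., and hence Suslin, after ${<}\kappa$-closed forcing. So $\kappa\in\operatorname{spec}(A)$ in the extension. Since $A=\mathrm{Reg}\cap[\aleph_1,\kappa)$, the displayed equalities follow from parts (1) and (2). ∎

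*Proof of Corollary D.* If there is an inaccessible, apply the last assertion of Theorem A with $\lambda=\kappa^{+\omega+2}$. Then $\kappa^{++}\in\operatorname{spec}^*(A)$ lies above $\max\operatorname{pcf}(A)$. This refutes (Q1), (Q2) and (Q4).

For (Q3), let $B=\{\kappa^{+n}:1\le n<\omega\}$. Then $\lambda\in\operatorname{spec}(A\cup B)$ and $\lambda>\sup(A\cup B)$. If $\lambda$ belonged to $\operatorname{spec}^*(A\cup B)$, it would belong to $\operatorname{spec}(B)$. But by the $\kappa^+$-c.c., ground model functions are cofinal in $\prod B$. So $\operatorname{cf}(\prod B)\le\kappa^{+\omega+1}<\lambda$.

Conversely, suppose $L$ has no inaccessible. Then $0^\#$ does not exist and $V$ has no weakly inaccessible, so (S) and (I) hold. Theorem C gives $\operatorname{spec}(A)=\operatorname{pcf}(A)=A^\dagger$ for all $A$. This proves (Q1), (Q2) and (Q4). If $A$ has no maximum and $\nu=\sup A$, then $\operatorname{spec}(A)\setminus\nu=\{\nu^+\}$. An increasing cofinal sequence modulo the ultrafilter in (1) witnesses $\nu^+\in\operatorname{spec}^*(A)$, which proves (Q3). ∎

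The same arguments compute both sets in $L$.

**Proposition 4.2.** *If $V=L$, then $\operatorname{pcf}(A)=A^\dagger$ for every $A$. The set $\operatorname{spec}(A)$ consists of $A^\dagger$ together with those regular $\kappa\in\lim(A)$ for which $\kappa$ is not weakly compact or $A\cap\kappa$ is stationary.*

*Proof.* By Theorem C, only regular $\kappa\in\lim(A)\setminus A$ need attention. For these, $\kappa\in\operatorname{spec}(A)$ if and only if $\kappa\in\operatorname{spec}(A\cap\kappa)$. Lemma 4.1, Jensen's theorem and item 3 of the introduction decide this as stated.

Suppose $\operatorname{cf}(\prod A/D)=\kappa$. Then $D$ concentrates on $A\cap\kappa$ and is uniform there. In $L$ every uniform ultrafilter is regular (Donder [D]). So there are sets $E_\alpha\in D$, for $\alpha<\kappa$, with each point in only finitely many of them. Any functions $f_\alpha$, for $\alpha<\kappa$, are then strictly bounded modulo $D$ by $a\mapsto\sup\{f_\alpha(a)+1:a\in E_\alpha\}$. This is a contradiction. ∎

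## 5. The first fixed point

We now prove Theorem B. We first find a product $R$, computed inside an ultrapower, whose external cofinal structure has the features we need. We then build a model in which that structure is reproduced by a genuine product.

The model is built from an iterated ultrapower, following the idea of Bukovský and Dehornoy. Its version for the extender-based forcing of Gitik and Magidor is due to Merimovich and Hayut; see [H]. The guiding generic and the modification of a Cohen generic are techniques of Woodin; see [C]. We prove the instances we need.

### 5.1. The ultrapower

Assume GCH and let $\kappa$ be strong. Put $\eta=\aleph_{\kappa^{++}}$. Then $\operatorname{cf}\eta=\kappa^{++}$. The set $H(\eta)$ of sets of hereditary size less than $\eta$ has size $\eta$ and is closed under $\kappa$-sequences.

By deriving an extender from a sufficiently strong embedding, obtain $j:V\to M$ with critical point $\kappa$ such that $H(\eta)\subseteq M$, $\eta<j(\kappa)$, and
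$$M=\{j(F)(b):\operatorname{dom}F=V_\kappa,\ b\in H(\eta)\}.$$
The model $M$ computes $H(\eta)$ and the cardinals up to $\eta$ correctly. It is closed under $\kappa$-sequences, because $H(\eta)$ is.

Put $X=j(V_\kappa)$. It is the union of the $\kappa^+$ sets
$$X_F=\{j(F)(b):b\in H(\eta)\}\qquad(F:V_\kappa\to V_\kappa).$$
Each $X_F$ belongs to $M$ and has size at most $\eta$ there. In particular $|X|=\eta$ in $V$.

Let $B$ be the set of successor cardinals in $(\kappa^{++},\eta)$, and let $R=M\cap\prod B$. Then $B\in X$ and $R\subseteq X$.

**Lemma 5.1.**

- *(a) Any $\kappa$ members of $R$ have an upper bound in $R$.*
- *(b) For $\gamma<\eta$, any $\kappa^{++}$ members of $R$ are bounded on $B\cap\gamma$ by one member of $R$.*
- *(c) There is $R_0\subseteq R$ of size at most $\kappa^+$ such that each member of $R$ is bounded on a tail of $B$ by a member of $R_0$.*
- *(d) There is a nondecreasing sequence $\langle r_\gamma:\gamma<\eta\rangle$ in $R$ with no upper bound in $R$.*

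*Proof.* Part (a) follows from the closure of $M$. For (b), the pointwise supremum on $B\cap\gamma$ belongs to $H(\eta)\subseteq M$. Extend it by zeros.

For (c), given $F:V_\kappa\to V_\kappa$, define in $M$
$$y_F(\nu^+)=\sup\{j(F)(b)(\nu^+):b\in H(\nu),\ j(F)(b)\in R\}\qquad(\nu^+\in B).$$
Since $|H(\nu)|=\nu$, we have $y_F\in R$. It bounds each member of $R\cap X_F$ on a tail. Let $R_0$ consist of these functions.

For (d), enumerate $R$ as $\langle e_\xi:\xi<\eta\rangle$ in $V$. Define $f\in\prod B$ by $f(\nu^+)=\sup_{\xi<\nu}(e_\xi(\nu^+)+1)$. No member of $R$ bounds $f$. Let $r_\gamma$ agree with $f$ on $B\cap\gamma$ and be zero elsewhere. As in (b), $r_\gamma\in R$. ∎

Let $\langle M_n,j_{m,n}:m\le n\le\omega\rangle$ be the iteration of $j$, with $M_0=V$. Its direct limit $M_\omega$ is well-founded. Write
$$j_n=j_{0,n},\qquad\kappa_n=j_n(\kappa),\qquad\mu=j_\omega(\kappa)=\sup_{n<\omega}\kappa_n.$$
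The iteration from stage $n$ onward is definable in $M_n$. The models $M_n$ and $M_\omega$ have the same $V_{\kappa_n+1}$.

For every $n\le\omega$,
$$\text{each element of }M_n\text{ belongs to }j_n(Z)\text{ for some }Z\in V\text{ with }|Z|\le\kappa.\tag{4}$$
For $n=1$, take $Z=\operatorname{ran}F$. For the induction step, any $x\in M_{n+1}$ belongs to $j_{n,n+1}(Z')$ for some $Z'$ of size at most $\kappa_n$ in $M_n$. By induction, $Z'\in j_n(\mathcal Z)$ for some family $\mathcal Z$ of at most $\kappa$ sets, and we may discard its members of size above $\kappa$. Take $Z=\bigcup\mathcal Z$. The limit case is immediate.

By (4) and Lemma 5.1(a), $j_n[R]$ is cofinal in $j_n(R)$. Likewise $j_\omega[\alpha]$ is cofinal in $j_\omega(\alpha)$ whenever $\operatorname{cf}\alpha>\kappa$. Applying this fact inside $M_n$ gives
$$\operatorname{cf}^{M_n}(j_\omega(\kappa^{+k}))=j_n(\kappa^{+k})\qquad(n<\omega,\ k=1,2).\tag{5}$$

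### 5.2. Adding the sequences $\langle j_n(x):n<\omega\rangle$

Let $\mathbb P$ consist of the partial functions of size at most $\kappa$ from $X$ to the set of finite sequences from $V_\kappa$. It is ${\le}\kappa$-closed and $\kappa^{++}$-c.c. We identify a generic filter with its union. Let $G$ be $\mathbb P$-generic over $V$.

**Lemma 5.2.** *From $G$ and $j$ one can define a function $G'\in V[G]$ which is $j(\mathbb P)$-generic over $M$ and satisfies*
$$G'(j(x))=G(x)^\frown\langle x\rangle\qquad(x\in X).$$

*Proof.* By (4), each dense open subset of $j(\mathbb P)$ in $M$ belongs to $j(\mathcal D)$ for a family $\mathcal D$ of at most $\kappa$ dense open subsets of $\mathbb P$. The intersection of $\mathcal D$ is dense. So $G^*=\bigcup\{j(p):p\in\mathbb P,\ p\subseteq G\}$ is generic over $M$. Define $G'$ on $j[X]$ by the displayed formula, and let it agree with $G^*$ elsewhere. The new values are finite sequences from $j(V_\kappa)=X$, as required.

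Let $D\in M$ be dense open in $j(\mathbb P)$. Let $D'\in M$ consist of the conditions all of whose modifications in at most $\kappa$ places belong to $D$. We show that $D'$ is dense, working in $M$.

A condition $p$ has at most $j(\kappa)^\kappa=j(\kappa)$ such modifications. Treat them one at a time. At each step, apply the modification to the current extension of $p$, extend into $D$, and undo the modification. By ${\le}j(\kappa)$-closure, we obtain one extension which works for all modifications within $\operatorname{dom}p$. Repeat this process $\kappa^+$ times. The union belongs to $D'$, because any $\kappa$ points of its domain appear by some stage.

Now take $p\in D'$ with $p\subseteq G^*$. By (4), $\operatorname{dom}p\subseteq j(d)$ for some $d\subseteq X$ in $V$ of size at most $\kappa$. Hence $\operatorname{dom}p\cap j[X]\subseteq j[d]$. Since $G{\restriction}d\in V$ and $M$ is closed under $\kappa$-sequences, $G'{\restriction}\operatorname{dom}p$ belongs to $M$. It is a modification of $p$ in at most $\kappa$ places, so it belongs to $D$. ∎

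By elementarity, the lemma applies over each $M_n$. Starting with $G_0=G$, we obtain functions $G_n$, each $j_n(\mathbb P)$-generic over $M_n$, with
$$G_{n+1}(j_{n,n+1}(x))=G_n(x)^\frown\langle x\rangle\qquad(x\in j_n(X)).$$
So we can define a function $\Phi$ on $j_\omega(X)$ by
$$\Phi(j_{n,\omega}(x))=G_n(x)^\frown\langle j_{n,m}(x):n\le m<\omega\rangle\qquad(x\in j_n(X)).\tag{6}$$
The value does not depend on the choice of $n$. The recursion producing $\langle G_m:m\ge n\rangle$ can be carried out in $M_n[G_n]$, and this tail determines $\Phi$. Hence $\Phi\in M_n[G_n]$ for every $n$.

### 5.3. The collapses

Let $C$ be the Lévy collapse $\operatorname{Col}(\eta^+,{<}j(\kappa))$, with both $\eta^+$ and the poset computed in $M$. There is a filter $K\in V$ which is $C$-generic over $M$. Indeed, every maximal antichain of $C$ in $M$ belongs to $X$, by the chain condition. Since $C$ is ${\le}\eta$-closed in $M$, a single dense set handles all the maximal antichains in a given $X_F$. There are $\kappa^+$ sets $X_F$, and $C$ is ${\le}\kappa$-closed in $V$. So a decreasing sequence of length $\kappa^+$ generates such a $K$.

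Let $C_0=\operatorname{Col}(\omega,{<}\kappa)$, and let $K_0$ be $C_0$-generic over $V[G]$. Put $C_{n+1}=j_n(C)$ and $K_{n+1}=j_n(K)$. Then $K_{n+1}$ belongs to $M_n$ and is generic over $M_{n+1}$.

Write $C_{\le n}$ and $K_{\le n}$ for the finite products. The poset $C_{\le n}$ has size $\kappa_n$ in $M_n$. By induction, $K_{\le n}$ is generic over $M_n$. For the induction step, it is then generic over $M_{n+1}[K_{n+1}]\subseteq M_n$, and the product lemma applies.

Since $G_n$ adds no $\kappa_n$-sequences to $M_n$, the filter $K_{\le n}$ is also generic over $M_n[G_n]$. Put
$$N_n=M_n[G_n][K_{\le n}].$$
This model has the same subsets of $\kappa_n$ as $M_n[K_{\le n}]$. It preserves all $M_n$-cofinalities above $\kappa_n$.

From now on our ambient universe is $N_0=V[G][K_0]$. In it, each subset of $V$ of size at most $\kappa$ is covered by a set in $V$ of size at most $\kappa$. The same holds with $\kappa^{++}$ in place of $\kappa$. So Lemma 5.1 remains true of $R$ in $N_0$.

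### 5.4. The model

Let $T=j_\omega(H(\eta^+)^V)$. This transitive set includes $V_\mu^{M_\omega}$ and $j_\omega(X)$. Fix a bijection in $M_\omega$ between $T$ and $j_\omega(\eta^+)$. Use it to code the following three relations on $T$ by one set $Y\subseteq j_\omega(\eta^+)$:
$$\in,\qquad\{(z,k,\Phi(z)(k)):z\in j_\omega(X),\ k<\omega\},\qquad\{(n,c):c\in K_n\}.$$
Each $N_n$ contains $\Phi$, $K_{\le n}$ and $\langle K_m:m>n\rangle$, so it contains $Y$. Our model is
$$W=L[Y].$$
It satisfies ZFC and is contained in every $N_n$. It contains $T$, $\Phi$ and $\langle K_n:n<\omega\rangle$. By (6) with $n=0$,
$$\langle j_n(x):n<\omega\rangle\in W\quad\text{for every }x\in X.\tag{7}$$

The models $W$ and $M_n[K_{\le n}]$ have the same subsets of $\kappa_n$. One inclusion follows from $W\subseteq N_n$. For the other, nice names for such subsets belong to $V_\mu^{M_\omega}\subseteq W$.

The usual analysis of finite products of Lévy collapses now describes $W$ below $\mu$. GCH holds there. Writing $\eta_n=j_n(\eta)$, the uncountable $W$-cardinals below $\mu$ are exactly the $M_\omega$-cardinals in the intervals $[\kappa_n,(\eta_n^+)^{M_\omega}]$. Put $\sigma_n=j_n(\kappa^{++})$. Then, in $W$,
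$$\kappa_0=\aleph_1,\qquad\sigma_n=\kappa_n^{++},\qquad\eta_n=\aleph_{\sigma_n},\qquad\kappa_{n+1}=\eta_n^{++}.$$
So $\sigma_0=\aleph_3$ and $\sigma_{n+1}=\aleph_{\sigma_n+4}$. Their supremum $\mu$ is the least fixed point of the aleph function in $W$. The set in Theorem B is
$$A=\bigcup_{n<\omega}A_n,\qquad A_n=j_n(B).$$

**Lemma 5.3.** *$(\mu^{++})^W=j_\omega(\kappa^{++})$. This ordinal has cofinality $\kappa^{++}$ in $N_0$.*

*Proof.* For $k=1,2$, let $\lambda_k=\operatorname{cf}^W(j_\omega(\kappa^{+k}))$. Since $T\subseteq W$,
$$\lambda_k\le j_\omega(\kappa^{+k})=(\mu^{+k})^{M_\omega}\le(\mu^{+k})^W.$$
By (5) and $W\subseteq N_n$, we have $\lambda_k>\kappa_n$ for all $n$. As $\mu$ is singular in $W$, it follows that $\lambda_k>\mu$. By (5) with $n=0$, $\lambda_k$ has cofinality $\kappa^{+k}$ in $N_0$. So $\lambda_1\ne\lambda_2$. Hence $\lambda_1=(\mu^+)^W$ and $\lambda_2=(\mu^{++})^W$. ∎

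For $r\in R$, put $\hat r=\bigcup_nj_n(r)$. By (7), $\hat r\in W\cap\prod A$.

**Lemma 5.4.** *Every $g\in W\cap\prod A$ satisfies $g\le\hat r$ for some $r\in R$.*

*Proof.* The function $g{\restriction}A_n$ is coded by a subset of $\eta_n$, so it belongs to $M_{n+1}[K_{\le n+1}]$. Since $C_{n+1}$ is ${\le}\eta_n$-closed in $M_{n+1}$, Easton's lemma puts it in $M_{n+1}[K_{\le n}]$.

The forcing $C_{\le n}$ has size $\kappa_n<\min A_n$. So $g{\restriction}A_n$ is bounded by a member of $M_{n+1}\cap\prod A_n=j_n(R)$. It is therefore bounded by $j_n(y_n)$ for some $y_n\in R$. By Lemma 5.1(a) in $N_0$, one $r\in R$ bounds all the $y_n$. ∎

**Lemma 5.5.** *In $W$, $\mu^{++}\in\operatorname{spec}(A)\setminus\operatorname{pcf}(A)$.*

*Proof.* *It is not in $\operatorname{pcf}(A)$.* Let $D$ be an ultrafilter on $A$ in $W$, and let $\Lambda$ be the linear order $(\prod A/D)^W$. It has no maximum. By Lemma 5.3, it suffices to show that the cofinality of $\Lambda$ in $N_0$ is not $\kappa^{++}$. For $\gamma<\eta$, the set $A^\gamma=\bigcup_nj_n(B\cap\gamma)$ belongs to $W$, by (7).

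Suppose some $A^\gamma\in D$. If $r\le r'$ on $B\cap\gamma$, then $\hat r\le\hat r'$ on $A^\gamma$. So Lemmas 5.4 and 5.1(b) show that any $\kappa^{++}$ elements of $\Lambda$ are bounded. The cofinality exceeds $\kappa^{++}$.

Otherwise $A\setminus A^\gamma\in D$ for all $\gamma<\eta$. If $r\le r'$ on $B\setminus\gamma$, then $\hat r\le\hat r'$ on $A\setminus A^\gamma$. So Lemmas 5.4 and 5.1(c) show that $\{\hat r:r\in R_0\}$ is cofinal in $\Lambda$. The cofinality is at most $\kappa^+$.

*It is in $\operatorname{spec}(A)$.* Let $\langle z_\beta:\beta<j_\omega(\eta)\rangle$ be the $j_\omega$-image of the sequence $\langle r_\gamma:\gamma<\eta\rangle$ from Lemma 5.1(d). It belongs to $T$, and hence to $W$.

By (6), for each $\beta$ and $m$, only finitely many entries of $\Phi(z_\beta)$ belong to $\prod A_m$. Working in $W$, define $\varphi_\beta\in\prod A$ by letting $\varphi_\beta{\restriction}A_m$ be the last such entry, or the zero function if there is none. If $z_\beta=j_{n,\omega}(z)$, then $z\in j_n(R)$, and (6) gives $\varphi_\beta{\restriction}A_n=z$.

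Suppose some $g\in W\cap\prod A$ bounds $\varphi_\beta$ for cofinally many $\beta<j_\omega(\eta)$. Choose $r\in R$ with $g\le\hat r$. Given $\gamma<\eta$, choose $\beta\ge j_\omega(\gamma)$ with $\varphi_\beta\le g$, and write $z_\beta=j_{n,\omega}(z)$. Since $j_\omega(r_\gamma)\le z_\beta$, we get
$$j_n(r_\gamma)\le z=\varphi_\beta{\restriction}A_n\le j_n(r).$$
Hence $r_\gamma\le r$ for every $\gamma<\eta$, contrary to Lemma 5.1(d).

Finally, $T$ contains a cofinal subset of $j_\omega(\eta)$ of order type $j_\omega(\kappa^{++})=(\mu^{++})^W$. The functions $\varphi_\beta$ indexed by this subset witness $\mu^{++}\in\operatorname{spec}(A)$ in $W$. ∎

*End of the proof of Theorem B.* It remains to remove weakly inaccessible cardinals. The model $W$ has none up to $\mu$. Since $T\subseteq W$, every $W$-cardinal in $(\mu,j_\omega(\eta^+)]$ is an $M_\omega$-cardinal. These have order type at most $(\mu^{++})^W+2$, so none is weakly inaccessible in $W$.

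If $W$ has a weakly inaccessible cardinal, the least one, $\iota$, is therefore above $j_\omega(\eta^+)$. It is strongly inaccessible in $W$, because GCH holds in $L[Y]$ above $\sup Y$. In that case replace $W$ by $V_\iota^W$. ∎

### 5.5. No smaller counterexample exists

The following is a direct consequence of known results.

**Proposition 5.6.** *In ZFC, $\operatorname{spec}(A)=\operatorname{pcf}(A)$ whenever $A$ is bounded below the least fixed point $\mu$ of the aleph function.*

*Proof.* We use induction on $\nu=\aleph_\delta<\mu$, for sets $A\subseteq\nu+1$. If $\delta$ is finite, so is $A$. Otherwise $|\delta|<\nu$, and $I=\mathrm{Reg}\cap(|\delta|,\nu]$ is a progressive interval of size at most $|\delta|$.

By Shelah's theorems on progressive intervals (see [AM]), $\operatorname{pcf}(I)$ is an interval of regular cardinals of size at most $|\delta|^{+3}$. It is therefore contained in $\aleph_{|\delta|^{+4}}<\mu$, and has no regular limit point. Item 1 of the introduction gives $\operatorname{spec}(A\cap I)=\operatorname{pcf}(A\cap I)$. The induction hypothesis applies to $A\setminus I$. ∎

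Our counterexamples are not progressive, and we do not settle (Q1) for progressive sets. By item 1 of the introduction, a progressive counterexample would require $\operatorname{pcf}(A)$ to have a weakly inaccessible limit point.
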